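\documentclass[10pt]{article}

\usepackage[hmargin=35mm,vmargin=40mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{construction}{Construction}
\newtheorem*{remark}{Remark}

\newcommand{\fpg}[1]{\Gamma({#1})}
\newcommand{\mat}{\mathcal{M}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\sharpP}{\textbf{\#P}}
\newcommand{\problemname}[1]{\textsc{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tri}{\mathcal{T}}

\title{The complexity of detecting taut angle structures \\
       on hyperbolic knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Burton and Spreer showed that it is \NP-complete to decide whether a
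    3-manifold triangulation has a taut angle structure, and asked whether
    this remains true for one-vertex triangulations. We prove that it does,
    even for complements of hyperbolic alternating knots in the 3-sphere.
    The same holds for Lackenby's transverse taut structures, and the
    corresponding counting problems are \sharpP-complete. The proof uses no
    computer assistance: it matches taut angle structures bijectively with
    the Hamiltonian cycles of a cubic planar graph. On the positive side,
    we reduce the exponential factor in the Burton--Spreer algorithm for
    treewidth $k$ from $3^{7k}$ to $3^{3k}$, and we show that layered
    structures on knot complements can be found in polynomial time.

    \medskip

    \noindent \textbf{Keywords}\quad
    Computational topology, ideal triangulations, taut structures,
    alternating knots, Hamiltonian cycles
\end{abstract}

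\section{Introduction}
\label{sec:intro}

Hardness results in 3-dimensional topology can depend heavily on which
manifolds are allowed as input. A reduction is free to assemble any manifold
that suits it, whereas the manifolds that topologists compute with are often
of a much more special kind. Hyperbolic knot complements are the foremost
example. In this paper we show that a problem previously known to be hard
for general triangulations is already hard for these.

The problem concerns \emph{taut angle structures}. Such a structure flattens
each tetrahedron of a triangulation, giving angle $\pi$ to one pair of
opposite edges and angle $0$ to the other four, in such a way that the total
angle at every edge of the triangulation is $2\pi$. Lackenby's original
definition \cite{lackenby00} also asks for compatible coorientations of the
faces, and we call a structure \emph{transverse} if these exist. The version
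without coorientations is that of Hodgson, Rubinstein, Segerman and Tillmann
\cite{hrst11}.

\begin{problem}[\problemname{taut angle structure}]
    The input is an orientable 3-manifold triangulation $\tri$ with $n$
    tetrahedra and no boundary faces. Does $\tri$ have a taut angle
    structure?
\end{problem}

We write \problemname{transverse taut structure} for the variant in which
the structure must be transverse.

Burton and Spreer \cite{bs13} proved that \problemname{taut angle structure}
is \NP-complete. Their reduction from \problemname{monotone 1-in-3 sat}
creates a new ideal vertex for each clause, and uses a 21-tetrahedron gadget
that is analysed by computer. They asked whether the problem stays
\NP-complete for \emph{one-vertex} triangulations \cite[Section~5]{bs13}.
To our knowledge this question has remained open. Our main theorem answers
it, and controls the topology of the manifold as well.

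\begin{theorem}
    \label{thm:np}
    Both \problemname{taut angle structure} and
    \problemname{transverse taut structure} are \NP-complete, even when the
    input is guaranteed to be a one-vertex ideal triangulation of the
    complement of a hyperbolic alternating knot in $S^3$.
\end{theorem}

Call a graph \emph{cubic polyhedral} if it is simple, cubic, planar and
3-connected. Garey, Johnson and Tarjan \cite{gjt76} proved that it is
\NP-complete to decide whether such a graph has a Hamiltonian cycle.
Theorem~\ref{thm:np} follows from their result and the next theorem,
which we prove in Section~\ref{sec:np}.

\begin{theorem}
    \label{thm:reduction}
    Given a cubic polyhedral graph $G_0$ with $N_0$ vertices, one can
    construct in polynomial time an alternating diagram of a hyperbolic
    knot $K$, and a one-vertex ideal triangulation $\tri$ of
    $S^3 \setminus K$ with at most $17N_0$ tetrahedra, such that:
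    \begin{enumerate}[(i)]
        \item the taut angle structures on $\tri$ are in bijection with the
        Hamiltonian cycles of $G_0$;
        \item every taut angle structure on $\tri$ is transverse.
    \end{enumerate}
\end{theorem}

\begin{corollary}
    \label{cor:count}
    For the triangulations in Theorem~\ref{thm:np}, counting taut angle
    structures is \sharpP-complete under polynomial-time Turing reductions,
    and so is counting the transverse ones.
\end{corollary}

The idea is that when an ideal polyhedron is pressed flat, its rim is a
Hamiltonian cycle. This connection is known from the study of inscribable
polyhedra, in work of Dillencourt and Smith \cite{ds96} and of Danciger,
Maloni and Schlenker \cite{dms20}. We apply it to Menasco's decomposition of
an alternating link complement into two identical polyhedra
\cite{menasco83}, with bigons collapsed as in the work of Aitchison and
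Rubinstein \cite{ar92}. We triangulate by coning the polyhedra and layering
tetrahedra between their faces, a method used by Hodgson, Rubinstein and
Segerman \cite{hrs12}. The key point is that, for our knots, the edge
equations hold precisely when the two polyhedra are flattened along the
\emph{same} cycle.

Section~\ref{sec:alg} gives two positive results. Burton and Spreer solve
\problemname{taut angle structure} in $O(nk \cdot 3^{7k})$ time when the face
pairing graph $\fpg{\tri}$ comes with a tree decomposition of width $k$.
Burton and Downey \cite{bd17} later derived fixed-parameter tractability from
a general metatheorem. We lower the base of the exponential from $2187$
to $27$.

\begin{theorem}
    \label{thm:treewidth}
    Given a tree decomposition of $\fpg{\tri}$ with $O(n)$ nodes and width
    at most $k$, where $k \geq 1$, one can solve
    \problemname{taut angle structure} for $\tri$ in
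    $3^{3k} \cdot k^{O(1)} \cdot n$ time.
\end{theorem}

Among the transverse structures are the \emph{layered} ones, which arise
from fibrations over the circle. Unless $\textbf{P}=\NP$,
Theorem~\ref{thm:np} does not extend to these.

\begin{theorem}
    \label{thm:layered}
    Let $\tri$ be an ideal triangulation of a 3-manifold with first Betti
    number one, such as a knot complement in $S^3$. Then $\tri$ has at most
    one layered taut angle structure. In polynomial time one can find it or
    determine that there is none.
\end{theorem}

The knot in our reduction varies with the input. We do not settle the
complexity of the problem for a single fixed knot, and we return to this
question in Section~\ref{sec:conc}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Triangulations and taut angle structures}

We follow the conventions of \cite{bs13}. A \emph{triangulation} consists of
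finitely many tetrahedra with some or all of their faces glued in pairs, so
that no edge is identified with itself in reverse. It need not be a
simplicial complex. Unglued faces are \emph{boundary faces}, their edges are
\emph{boundary edges}, and all other edges are \emph{internal}. A
triangulation with no boundary faces is an \emph{ideal triangulation} of the
manifold obtained by deleting its vertices. Its vertices correspond to the
ends of this manifold, so an ideal triangulation of a knot complement has
exactly one vertex.

\begin{defn}
    A \emph{marking} is a choice of one pair of opposite edges in each
    tetrahedron. An edge of the triangulation receives one \emph{mark} for
    each chosen tetrahedron edge that belongs to it. A marking is
    \emph{admissible} if every internal edge receives exactly two marks.
    When there are no boundary faces, an admissible marking is called a
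    \emph{taut angle structure}.
\end{defn}

A coorientation of the faces is \emph{compatible} with a marking if, in each
tetrahedron, the two faces containing one marked edge point inwards and the
two faces containing the other point outwards. A taut angle structure is
\emph{transverse} if it has a compatible coorientation.

In a taut angle structure, the two marks on an edge divide the faces around
that edge into two sides. A transverse structure is \emph{layered} if the
faces can be given strictly positive weights so that, at every edge, the two
sides have the same total weight.

\subsection{Alternating links}

Let $D$ be a connected 4-valent graph on the sphere with at least two
vertices and with no edge cut of size less than three. Colour its regions
like a chessboard, and direct each edge so that it has a black region on its
left. Every region is then bounded by a directed cycle. At every vertex, two
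opposite edges point in and the other two point out.

The graph $D$ underlies two prime alternating link diagrams, which are mirror
images of each other. For one of these, representing a link $L$, Menasco's
theorems give the following.
\begin{enumerate}[({A}1)]
    \item Take two balls $P_+$ and $P_-$, each with a copy of $D$ on its
    boundary, and delete the vertices. Glue each region of $P_+$ to the same
    region of $P_-$, by the rotation that advances every edge one step along
    the directed boundary of that region. The result is $S^3 \setminus L$.
    See \cite{menasco83} or \cite[Theorem~11.6]{purcell20}.

    \item The link $L$ is hyperbolic unless the diagram is the standard
    diagram of a $(2,q)$-torus link. See \cite{menasco84}; the result is
    stated in this form in \cite[Section~1]{lackenby04}.
\end{enumerate}
The rotations in (A1) carry edges that enter a vertex $x$ to edges that
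leave $x$. Each vertex $x$ of $D$ therefore gives one edge of the glued
complex, called the \emph{crossing arc} at $x$. It is formed from the two
edges of $P_+$ that enter $x$ and the two edges of $P_-$ that leave $x$.

\subsection{Face pairing graphs}

The \emph{face pairing graph} $\fpg{\tri}$ has a node for each tetrahedron
of $\tri$ and an arc for each pair of glued faces. A \emph{tree
decomposition} of $\fpg{\tri}$ is a tree whose nodes carry sets of
tetrahedra, called \emph{bags}, subject to two conditions. The ends of every
arc must lie together in some bag, and the bags containing any given
tetrahedron must form a non-empty subtree. The \emph{width} is the size of
the largest bag minus one.

\section{NP-completeness}
\label{sec:np}

The proof of Theorem~\ref{thm:reduction} has three ingredients. In
Section~\ref{sec:knot} we turn a cubic polyhedral graph into a knot whose
complement is made of two cubic polyhedra. In Section~\ref{sec:cone} we
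triangulate one such polyhedron by a \emph{cone gadget}, and show that the
markings that keep its faces flat correspond to Hamiltonian cycles. In
Section~\ref{sec:face} we add \emph{face gadgets}, which force the faces to
be flat and allow the two polyhedra to be glued. We assemble these pieces in
Section~\ref{sec:npproof}.

\subsection{The knot}
\label{sec:knot}

\begin{construction}[Link of a matching]
    Let $G$ be a cubic polyhedral graph drawn on the sphere, and let $\mat$
    be a perfect matching of $G$. Replace each edge of $\mat$ by two
    parallel edges bounding a bigon. This gives a 4-valent graph $D$ with no
    edge cut of size less than three. Let $L(G,\mat)$ be the associated
    alternating link.
\end{construction}

Every vertex of $D$ lies on exactly one bigon, so the diagram is not the
standard diagram of a $(2,q)$-torus link. By (A2), the link $L(G,\mat)$ is
hyperbolic.

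The other regions of $D$ correspond to the faces of $G$. Each face $F$ of $G$
thereby inherits a direction on its boundary, and a rotation $\rho_F$ by one
step in that direction. Of the two unmatched edges at a vertex $x$, one
enters $x$ and one leaves $x$. We call them $i_x$ and $o_x$ respectively.

Let $m=xy$ be an edge of $\mat$. At $x$, the edge $i_x$ is opposite the copy
of $m$ that enters $x$. This copy leaves $y$, where it is opposite $o_y$.
Hence the two strands of the link that pass along the bigon join
\begin{equation}
    \label{eq:strands}
    i_x \text{ to } o_y \qquad \text{and} \qquad i_y \text{ to } o_x .
\end{equation}
Equivalently, for each of the two faces of $G$ that contain $m$, one strand
joins the two edges adjacent to $m$ on that face.

To \emph{truncate} a vertex of a cubic polyhedral graph is to replace it by a
triangle. The result is again cubic polyhedral. A Hamiltonian cycle of the
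new graph uses exactly two of the three edges that leave the triangle, and
these determine its route through the triangle. Truncation therefore gives a
bijection on Hamiltonian cycles.

\begin{lemma}
    \label{l:knot}
    Given a cubic polyhedral graph $G_0$ with $N_0$ vertices, one can find
    in polynomial time a graph $G$ with at most $2N_0$ vertices, obtained
    from $G_0$ by truncations, and a perfect matching $\mat$ of $G$ for
    which $L(G,\mat)$ is a knot.
\end{lemma}

\begin{proof}
    By Petersen's theorem $G_0$ has a perfect matching, and we can find one
    in polynomial time. The diagram is connected and each of its $N_0/2$
    bigons involves two strands, so the link has at most $N_0/2+1$
    components.

    Suppose there is more than one component. By connectedness, there is a
    matching edge $m=xy$ whose two strands lie on different components.
    Let $e,f$ be the other edges at $x$, and let $e',f'$ be the other edges
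    at $y$, labelled so that the strands join $e$ to $e'$ and $f$ to $f'$.
    Truncate $x$, creating vertices $x_m,x_e,x_f$ on the edges $m,e,f$
    respectively, and add the edge $x_ex_f$ to the matching.

    Write $p=x_mx_e$ and $q=x_mx_f$. The strands at $m$ now join $e'$ to $p$
    and $f'$ to $q$. The strands at $x_ex_f$ join $p$ to $q$ and $e$ to $f$.
    Thus the connections from $e$ to $e'$ and from $f$ to $f'$ have been
    replaced by connections from $e$ to $f$ and from $e'$ to $f'$. This
    merges the two components and leaves the others unchanged. After at most
    $N_0/2$ such steps, each adding two vertices, we have a knot.
\end{proof}

For the rest of this section we fix $G$ and $\mat$ as in Lemma~\ref{l:knot}.
We write $N$ for the number of vertices of $G$, and $K$ for the knot
$L(G,\mat)$.

\begin{lemma}
    \label{l:polyhedra}
    Let $Q_+$ and $Q_-$ be balls, each with a copy of $G$ on its boundary
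    and with the vertices deleted. Gluing each face $F$ of $Q_+$ to the same
    face of $Q_-$ by $\rho_F$ yields $S^3 \setminus K$. The glued complex
    has one edge for each $m=xy \in \mat$, formed from
    \begin{equation}
        \label{eq:class}
        m,\ i_x,\ i_y \ \text{ in } Q_+
        \qquad \text{and} \qquad
        m,\ o_x,\ o_y \ \text{ in } Q_- .
    \end{equation}
\end{lemma}

\begin{proof}
    Start from the decomposition (A1). The bigon at $m=xy$ becomes a
    properly embedded strip $\R \times [0,1]$ in $S^3 \setminus K$, bounded
    by the distinct crossing arcs at $x$ and $y$. These strips are pairwise
    disjoint, because $\mat$ is a matching. Collapsing the $[0,1]$ factor of
    each strip therefore does not change the manifold.

    The collapse turns $P_\pm$ into $Q_\pm$, and merges the crossing arcs at
    $x$ and $y$. Together these two arcs consist of $i_x$, $i_y$ and both
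    copies of $m$ in $P_+$, and of $o_x$, $o_y$ and both copies of $m$ in
    $P_-$. In each polyhedron the two copies of $m$ become one edge, which
    gives \eqref{eq:class}.
\end{proof}

\subsection{The cone gadget}
\label{sec:cone}

\begin{construction}[Cone gadget]
    Choose a vertex $v$ of $G$. For each face $F$, label its vertices
    $u_0,\ldots,u_{s-1}$ so that $\rho_F(u_j)=u_{j+1}$ with indices modulo
    $s$, taking $u_0=v$ if $F$ contains $v$. Triangulate $F$ by adding the
    \emph{diagonals} $u_0u_j$ for $2 \leq j \leq s-2$. Since $G$ is
    3-connected, no parallel edges arise, and we obtain a simplicial
    triangulation $S$ of the sphere.

    The triangles of $S$ that do not contain $v$ form a disc $\Delta$. The
    cone gadget $C$ is the cone on $\Delta$ with apex $v$.
\end{construction}

Thus $C$ is a simplicial 3-ball with boundary $S$, and it has one tetrahedron
over each triangle of $\Delta$. Its internal edges are the edges $vy$ for
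which $y$ is not adjacent to $v$ in $S$. We call a marking of $C$
\emph{flat} if it is admissible and every diagonal receives exactly one mark.

\begin{lemma}
    \label{l:cone}
    \leavevmode
    \begin{enumerate}[(i)]
        \item In a flat marking of $C$, the unmarked edges of $G$ form a
        Hamiltonian cycle, and every other edge of $G$ has exactly one mark.
        \item Every Hamiltonian cycle $H$ of $G$ arises from exactly one
        flat marking.
        \item This marking has a compatible coorientation in which the
        triangles of $S$ on one side of $H$ point out of $C$, and those on
        the other side point into $C$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (i) Let $x$ be a vertex of $C$ that meets $a$ internal edges and $b$
    boundary edges. Its link is a triangulated disc with $a$ interior
    vertices and $b$ boundary vertices, so $x$ lies in $2a+b-2$ tetrahedra.
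    Each of these marks exactly one edge at $x$. The internal edges account
    for $2a$ of the marks, and the diagonals account for $b-3$. This leaves
    exactly one mark for the three edges of $G$ at $x$. Hence no edge of $G$
    has more than one mark, and the unmarked edges form a collection $H$ of
    disjoint cycles covering all the vertices.

    Suppose that $H$ contains a cycle that misses $v$. Each such cycle
    bounds a disc in $S$ that misses $v$. Choose a cycle $Z$ for which this
    disc is minimal. The disc has no interior vertices, since any such
    vertex would lie on a cycle of $H$ bounding a smaller disc. It is
    therefore a triangulated polygon in $\Delta$, with $|Z|-2$ triangles
    and $|Z|-3$ chords.

    The tetrahedron over a triangle of $\Delta$ marks exactly one side of
    that triangle. The edges of our polygon thus receive at least $|Z|-2$
    marks. However, the edges of $Z$ have no marks and each chord has only
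    one. This contradiction shows that $H$ is a single cycle.

    \medskip

    (ii) A Hamiltonian cycle $H$ of $G$ divides $S$ into two triangulated
    polygons $S_1$ and $S_2$, neither of which has interior vertices.

    We begin with uniqueness. A marking of $C$ is determined by which side
    it marks in each triangle of $\Delta$. A flat marking that gives $H$
    therefore defines a perfect matching in the incidence graph between the
    triangles of $\Delta$ and the edges of $\Delta$ not in $H$. This
    incidence graph is a forest, because the dual graphs of $S_1$ and $S_2$
    are trees. A forest has at most one perfect matching.

    For existence, number the vertices $0,1,\ldots,N-1$ in order along $H$,
    with $v=0$. In each tetrahedron, with vertices $0<x<y<z$, mark the edges
    $0y$ and $xz$. We count the marks on each edge of $C$.
    \begin{itemize}
        \item An edge $xz$ with $0<x<z$ receives one mark for each adjacent
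        triangle of $S$ whose third vertex lies between $x$ and $z$. If
        $xz \in H$, then $z=x+1$ and there is no such triangle. Otherwise
        $xz$ is a chord of $S_1$ or $S_2$, and exactly one of its two
        adjacent triangles has this property.

        \item An edge $0y$ receives one mark for each triangle of $S$ that
        avoids $0$ and has $y$ as its middle vertex. If $0y \in H$, then $y$
        is $1$ or $N-1$, and there is no such triangle.

        Now let $1<y<N-1$. In the polygon $S_j$, the neighbours of $y$ occur
        around $y$ as follows: first those larger than $y$ in increasing
        order, and then those smaller than $y$ in increasing order. So $y$
        is the middle vertex of exactly one triangle of $S_j$, namely the
        one that it spans with its largest and smallest neighbours. This
        triangle contains $0$ if and only if $0y$ is a chord of $S_j$.
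        Hence $0y$ has one mark if it is an edge of $S$, and two marks if
        it is internal.
    \end{itemize}
    The marking is therefore flat, and its unmarked edges are those of $H$.

    \medskip

    (iii) Orient every triangle of $C$ by listing its vertices in increasing
    order, and use an orientation of $C$ to convert this into a
    coorientation. The formula
    \[
        \partial[0,x,y,z] = [x,y,z] + [0,x,z] - [0,y,z] - [0,x,y]
    \]
    shows that the two faces containing $xz$ point one way relative to the
    tetrahedron, and the two faces containing $0y$ point the other way. The
    coorientation is thus compatible.

    Within each polygon $S_j$, the triangles are oriented coherently, and
    they induce the direction $0,1,\ldots,N-1$ on $H$. Since $S_1$ and $S_2$
    lie on opposite sides of $H$, one of them agrees with the boundary
    orientation of $C$ and the other disagrees.
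\end{proof}

\subsection{The face gadget}
\label{sec:face}

Suppose that a triangulated polygon lies in the boundary of a triangulated
ball, and let $e$ be one of its diagonals. To \emph{flip} $e$, we glue a new
tetrahedron onto the two boundary triangles that meet along $e$. The edge $e$
becomes internal, and we call it the \emph{lower} edge of the new
tetrahedron. The opposite edge, called the \emph{upper} edge, is a new
diagonal of the polygon. The tetrahedron is attached along an embedded disc,
so the result is still a ball.

\begin{construction}[Face gadget]
    Let $F$ be a face of $G$ on the boundary of $C$, with vertices
    $u_0,\ldots,u_{s-1}$ as before. We add tetrahedra to $F$ in two stages.
    \begin{enumerate}[(1)]
        \item For $j=2,\ldots,s-2$, flip $u_0u_j$ and then immediately flip
        the diagonal that this creates. This produces a new diagonal with
        endpoints $u_0$ and $u_j$.
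        \item For $j=s-2,\ldots,2$ in decreasing order, flip the current
        diagonal $u_0u_j$. This replaces it with $u_{s-1}u_{j-1}$.
    \end{enumerate}
    The face gadget consists of these $3(s-3)$ tetrahedra. Let $B$ be the
    ball obtained from $C$ by adding a face gadget to every face of $G$.
\end{construction}

The graph $G$ still lies on the boundary of $B$, and the diagonals of $F$ now
all meet $u_{s-1}$. The rotation $\rho_F$ therefore carries the triangulation
of $F$ in $\partial B$ to the triangulation of $F$ in $\partial C$.

\begin{lemma}
    \label{l:face}
    A marking of $B$ is admissible if and only if it is flat on $C$ and
    every added tetrahedron marks its lower and upper edges. In this case
    the added tetrahedra place no marks on $G$, and every diagonal in
    $\partial B$ has exactly one mark. Moreover, the coorientation of
    Lemma~\ref{l:cone}(iii) extends compatibly over $B$, with each face of
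    $G$ pointing the same way on $\partial B$ as on $\partial C$.
\end{lemma}

\begin{proof}
    Take an admissible marking. Each pair of flips in stage~(1) creates an
    internal edge of degree two, which is the upper edge of the first
    tetrahedron and the lower edge of the second. Both tetrahedra must mark
    this edge, so both mark their lower and upper edges.

    We treat the tetrahedra of stage~(2) in order. The lower edge of such a
    tetrahedron $t$ was created as the upper edge of a tetrahedron from
    stage~(1), which marks it. Any other tetrahedron containing this edge
    was added between these two, and has it as neither its lower nor its
    upper edge. By induction, such a tetrahedron does not mark it. The
    second mark must therefore come from $t$, as claimed.

    It follows that each diagonal of $C$ receives exactly one mark from the
    added tetrahedra, namely from the one that flips it. This diagonal is
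    internal in $B$, so it receives exactly one mark from $C$. Hence the
    marking is flat on $C$.

    Conversely, take a marking of the stated form. Each internal edge of $C$
    has two marks. Each diagonal that appears during the construction has
    one mark from $C$ or from the tetrahedron that creates it. It gains a
    second mark precisely when it is flipped, and so becomes internal. The
    marking is thus admissible, with the stated marks on $\partial B$.

    Finally, all triangles of a face $F$ of $\partial C$ lie on the same
    side of $H$, so they all point outwards or all point inwards. At each
    flip, give the two new boundary triangles this same direction. This is
    compatible with marking the lower and upper edges.
\end{proof}

\begin{remark}
    For triangulations with boundary, Burton and Spreer define a taut angle
    structure to be an admissible marking with at most two marks on each
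    boundary edge. By Lemmas~\ref{l:cone} and~\ref{l:face}, such structures
    on $B$ correspond to Hamiltonian cycles of $G$. That version of the
    problem is therefore \NP-complete for triangulations of the 3-ball.
\end{remark}

\subsection{Proving Theorems~\ref{thm:np} and~\ref{thm:reduction}}
\label{sec:npproof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
    Construct $G$, $\mat$ and $K$ by Lemma~\ref{l:knot}. Triangulate $Q_+$
    as $B$, triangulate $Q_-$ as a separate copy $C'$ of the cone gadget,
    and glue them using the rotations $\rho_F$. By Lemma~\ref{l:polyhedra},
    the result is an ideal triangulation $\tri$ of $S^3 \setminus K$. In
    particular, it is orientable and has one vertex.

    The construction takes polynomial time. Each cone gadget has at most
    $2N-7$ tetrahedra. Since $G$ has $N/2+2$ faces with $3N$ sides in total,
    the face gadgets contribute $9N/2-18$ tetrahedra. Altogether $\tri$ has
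    fewer than $17N/2 \leq 17N_0$ tetrahedra.

    There are three kinds of edges in $\tri$:
    \begin{enumerate}[(a)]
        \item internal edges of $B$ or of $C'$;
        \item edges formed from one diagonal of $\partial B$ and one
        diagonal of $\partial C'$;
        \item the edges described in \eqref{eq:class}, one for each
        $m \in \mat$.
    \end{enumerate}
    By Lemma~\ref{l:face}, a marking gives two marks to every edge of
    kinds (a) and~(b) if and only if it is admissible on $B$ and flat on
    $C'$. By Lemmas~\ref{l:cone} and~\ref{l:face}, such markings are in
    bijection with pairs $(H_+,H_-)$ of Hamiltonian cycles of $G$. We claim
    that the edges of kind~(c) all have two marks if and only if $H_+=H_-$.

    For an edge $e$ of $G$, let $\theta_\pm(e)$ be its number of marks in
    $Q_\pm$. This is $0$ if $e \in H_\pm$, and $1$ otherwise. At a vertex
    $x$ with matching edge $m$, we have
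    \begin{equation}
        \label{eq:vertex}
        \theta_\pm(m) + \theta_\pm(i_x) + \theta_\pm(o_x) = 1 .
    \end{equation}
    The edge of $\tri$ associated with $m=xy$ has two marks precisely when
    \[
        \theta_+(m) + \theta_+(i_x) + \theta_+(i_y) +
        \theta_-(m) + \theta_-(o_x) + \theta_-(o_y) = 2 .
    \]
    Put $d=\theta_+-\theta_-$, and subtract \eqref{eq:vertex} for $\theta_-$
    at both $x$ and $y$. The condition becomes
    \begin{equation}
        \label{eq:edge}
        d(m) + d(i_x) + d(i_y) = 0 .
    \end{equation}
    If $H_+=H_-$, then $d=0$ and \eqref{eq:edge} holds.

    Conversely, suppose that \eqref{eq:edge} holds for every $m \in \mat$.
    From \eqref{eq:vertex} we have
    \begin{equation}
        \label{eq:diff}
        d(m)+d(i_x)+d(o_x) = 0 = d(m)+d(i_y)+d(o_y) .
    \end{equation}
    Comparing with \eqref{eq:edge} gives $d(i_x)=d(o_y)$ and
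    $d(i_y)=d(o_x)$. By \eqref{eq:strands}, this says that $d$ takes the
    same value on consecutive unmatched edges along $K$. Since $K$ has only
    one component, $d$ takes a single value $c$ on all unmatched edges. Then
    \eqref{eq:diff} gives $d(m)=-2c$ for every $m \in \mat$. All values of
    $d$ lie in $\{-1,0,1\}$, so $c=0$. Hence $d=0$ and $H_+=H_-$, which
    proves the claim.

    The taut angle structures on $\tri$ are therefore in bijection with the
    Hamiltonian cycles of $G$, and hence with those of $G_0$. This is
    part~(i).

    For part~(ii), consider the structure given by a cycle $H$. Coorient $B$
    and $C'$ as in Lemmas~\ref{l:cone} and~\ref{l:face}. After reversing all
    coorientations in $C'$ if necessary, a face of $G$ points out of $B$
    exactly when it points into $C'$. Each face of $G$ in $B$ is glued to
    the same face in $C'$, so the coorientations agree across the gluings.
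\end{proof}

\begin{remark}
    When $G$ is the complete graph on four vertices, the face gadgets are
    empty and $\tri$ is the usual two-tetrahedron triangulation of the
    figure eight knot complement. Its three taut angle structures correspond
    to the three Hamiltonian cycles of $G$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
    Both problems lie in \NP, since a marking and a coorientation can be
    checked in polynomial time. Theorem~\ref{thm:reduction} reduces the
    Hamiltonian cycle problem for cubic polyhedral graphs to each of them,
    and that problem is \NP-complete \cite{gjt76}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
    Whether a given taut angle structure is transverse can be tested in
    polynomial time, by propagating a coorientation from one tetrahedron to
    its neighbours. Both counting problems therefore lie in \sharpP.
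    Counting Hamiltonian cycles in planar graphs of maximum degree three is
    \sharpP-complete \cite{lot03}. By Theorem~\ref{thm:reduction}, it is
    enough to reduce this problem to the cubic polyhedral case.

    We allow multigraphs in which some edges are \emph{required}, and count
    the Hamiltonian cycles that use all required edges. We may assume that
    the graph is 2-edge-connected and is not a cycle. Suppress every vertex
    of degree two, and declare the merged edge to be required. If the
    resulting cubic multigraph has a 2-edge cut, delete the two cut edges
    and close up each side with a new required edge. The count is the
    product of the counts for the two sides. Repeating this leaves
    3-edge-connected pieces, each of which either has two vertices or is
    cubic polyhedral.

    It remains to remove the requirements. We use Tutte's fragment
    \cite{tutte46}, as in \cite{gjt76}. Substituting this fragment for a
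    vertex keeps a graph cubic polyhedral. Each Hamiltonian cycle is
    replaced by $0$, $p$ or $q$ cycles, according to which of the three
    edges at that vertex it omits, where $p$ and $q$ are positive constants.
    By rotating or reflecting the fragment, we can assign these three
    factors to the three edges in any order.

    Given a required edge $e$, truncate one of its endpoints $x$. The edge
    that a Hamiltonian cycle omits at $x$ determines, and is determined by,
    the edge that it omits at any one of the three new vertices. Substitute
    fragments at two of these vertices, with factors $(0,p,q)$ and
    $(0,q,p)$, where the first entry corresponds to omitting $e$. The cycles
    that omit $e$ disappear, and every other cycle is replaced by exactly
    $pq$ cycles. Doing this for each required edge in turn completes the
    reduction.
\end{proof}

\section{Tractable cases}
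\label{sec:alg}

\subsection{Bounded treewidth: Proving Theorem~\ref{thm:treewidth}}

Like Burton and Spreer, we use dynamic programming and record the marks on
edges shared between parts of the triangulation. The saving comes from
placing the tetrahedra in the tree so that fewer edges are shared. The
placement is in the spirit of known comparisons between treewidth and
congestion \cite{bienstock90,hw18}. We work in the word RAM model, with words
long enough to address the tables.

\begin{lemma}
    \label{l:tree}
    Under the hypotheses of Theorem~\ref{thm:treewidth}, one can construct
    in $k^{O(1)}n$ time a tree $Y$ with $O(n)$ nodes and maximum degree
    three, and an injection $h$ from the tetrahedra of $\tri$ to the leaves
    of $Y$, with the following property. For each non-leaf node $\nu$, at
    most $3k+6$ edges of $\tri$ belong to tetrahedra that $h$ places in
    different components of $Y-\nu$.
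\end{lemma}

\begin{proof}
    Start from the tree decomposition. For each arc $\alpha$ of
    $\fpg{\tri}$, choose a node whose bag contains both ends of $\alpha$.
    Attach a new node $p_\alpha$ to it, and attach two \emph{face leaves} to
    $p_\alpha$, one for each of the two tetrahedron faces that $\alpha$
    represents. Give these three nodes copies of the chosen bag. Then split
    any node of degree greater than three into a path of nodes with the same
    bag, so that the maximum degree becomes three.

    Each tetrahedron $t$ has four face leaves. Because the maximum degree is
    three, some edge of the tree separates two of them from the other two.
    The bags at both ends of this edge contain $t$. Choose such an edge for
    every $t$. Subdivide it with a new node reserved for $t$, and attach the
    leaf $h(t)$ there. Each subdividing node receives the intersection of
    the bags at the ends of the original edge. This defines $Y$. The work
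    for $t$ takes place in the subtree of bags containing $t$, so the total
    time is $k^{O(1)}n$.

    For each $t$, consider the four paths from $h(t)$ to the face leaves of
    $t$. A non-leaf node $\nu$ can lie on one of them only if its bag
    contains $t$. It lies on at most two of them, unless it is the node
    reserved for $t$, in which case it lies on all four. Summing over $t$,
    we find that $\nu$ lies on at most $2(k+1)+2=2k+4$ paths.

    Say that a triangle of $\tri$ is \emph{cut} if its two tetrahedra are
    placed in different components of $Y-\nu$. The two paths belonging to a
    triangle meet at its node $p_\alpha$. If the triangle is cut, then one
    of them must pass through $\nu$. There are thus at most $2k+4$ cut
    triangles.

    Finally, suppose that an edge of $\tri$ belongs to tetrahedra in
    different components. Walking once around this edge, we change component
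    at least twice. The edge therefore occurs at least twice among the sides
    of cut triangles. The number of such edges is at most
    $3(2k+4)/2=3k+6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treewidth}]
    Every marking has $2n$ marks in total, so we may reject $\tri$ unless it
    has exactly $n$ edges. It then suffices to find a marking in which the
    number of marks on each edge is congruent to $2$ modulo $3$. Indeed,
    each edge will have at least two marks, and the total forces equality.

    Take $Y$ and $h$ from Lemma~\ref{l:tree}, and root $Y$ at a face leaf.
    For each other node $\nu$, let $A_\nu$ be the set of tetrahedra placed
    at or below $\nu$. Let $E_\nu$ be the set of edges of $\tri$ that belong
    both to a tetrahedron in $A_\nu$ and to a tetrahedron outside $A_\nu$.
    Consider the markings of $A_\nu$ that give $2$ marks modulo $3$ to every
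    edge whose tetrahedra all lie in $A_\nu$. Let
    $R_\nu \subseteq \Z_3^{E_\nu}$ be the set of vectors of residues that
    these markings induce on $E_\nu$.

    We compute the sets $R_\nu$ from the leaves upwards. A leaf holds at
    most one tetrahedron and takes constant time. A node with one child
    copies that child's set. Now let $\nu$ have children $\mu$ and $\mu'$,
    and put $W=E_\mu \cup E_{\mu'}$. Then $E_\nu \subseteq W$, and
    $|W| \leq 3k+6$ by Lemma~\ref{l:tree}. To identify $E_\nu$, we keep
    count of how many times each edge of $W$ occurs in $A_\nu$, and compare
    this with its degree in $\tri$.

    Extend the vectors in $R_\mu$ and $R_{\mu'}$ by zeros, and form the
    sumset $R_\mu+R_{\mu'} \subseteq \Z_3^W$. Keep the vectors that equal
    $2$ throughout $W \setminus E_\nu$, and restrict them to $E_\nu$. The
    result is $R_\nu$. This is because $A_\nu$ is the disjoint union of
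    $A_\mu$ and $A_{\mu'}$, and $W \setminus E_\nu$ consists of exactly the
    edges that are constrained at $\nu$ but at neither child.

    The sumset is the support of the convolution of two indicator functions.
    We compute it by the fast Fourier transform on $\Z_3^W$, a standard
    technique for such joins \cite{vanrooij20}. Working exactly in
    $\Z[e^{2\pi i/3}]$, this takes $O(k \cdot 3^{|W|})$ arithmetic
    operations on integers of $O(k)$ bits. Each of the $O(n)$ nodes thus
    costs $3^{3k}k^{O(1)}$ time. At the child $\nu$ of the root, $A_\nu$
    contains every tetrahedron, and $\tri$ has a taut angle structure if and
    only if $R_\nu$ is non-empty.
\end{proof}

\subsection{Layered structures: Proving Theorem~\ref{thm:layered}}

\begin{proof}
    Let $X$ be the 2-complex dual to $\tri$. It has 1-skeleton $\fpg{\tri}$,
    and one 2-cell for each edge of $\tri$. The manifold deformation
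    retracts to $X$, so by linear algebra we can find a rational cocycle
    $\varphi$ whose class spans $H^1(X;\R)$. Fix a reference direction on
    each arc of $\fpg{\tri}$, and let $P$ be the polytope of real 1-cycles
    whose coefficients all lie in $[-1,1]$.

    Suppose that $\tri$ has a layered structure, with positive weights
    $w_\alpha$. A compatible coorientation assigns a sign $\xi_\alpha=\pm1$
    to each arc $\alpha$. Every tetrahedron has two inward and two outward
    faces, so $\xi \in P$. The balance of weights at each edge of $\tri$
    says that $\psi(\alpha)=w_\alpha\xi_\alpha$ defines a cocycle on $X$.
    For every $\eta \in P$ we have
    \[
        \psi(\eta) = \sum_\alpha w_\alpha \xi_\alpha \eta_\alpha
        \leq \sum_\alpha w_\alpha = \psi(\xi),
    \]
    with equality only for $\eta=\xi$. Since $\psi(\xi)>0$, the class of
    $\psi$ is a non-zero multiple of the class of $\varphi$. Reversing the
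    coorientation if necessary, we may assume that the multiple is positive.
    Then $\xi$ is the unique point of $P$ that maximises $\varphi$. As the
    coorientation determines the marking, the layered structure is unique.

    To search for it, maximise $\varphi$ over $P$ by linear programming.
    Check that the optimum has all coefficients $\pm1$, and that the marking
    it determines is a taut angle structure. Then use a second linear
    program to test for balanced weights with every $w_\alpha \geq 1$. By
    the argument above, all of these checks succeed if and only if a layered
    structure exists.
\end{proof}

\section{Discussion}
\label{sec:conc}

The natural next step after Theorem~\ref{thm:np} would be to fix the knot.
Is \problemname{taut angle structure} \NP-complete for triangulations of,
say, the figure eight knot complement? We have neither a hardness proof nor
a polynomial-time algorithm. The remark after Lemma~\ref{l:face} gives
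hardness for a fixed manifold when boundary faces are allowed. That argument
relies on a growing number of boundary vertices, and our way of closing up
the boundary converts these into crossings of the knot.

A second question concerns the quality of the triangulation. A \emph{strict}
angle structure requires every dihedral angle to lie strictly between $0$
and $\pi$. Our manifolds are hyperbolic, but the face gadgets contain edges
of degree two, which rule out such a structure. We do not know whether the
problem remains \NP-complete for triangulations that have a strict angle
structure, or for geometric triangulations. In our proof, the edges of degree
two serve only to force the marking in Lemma~\ref{l:face}. One could try to
replace them by a gadget that is rigid when the angles are restricted to $0$
and $\pi$, but flexible when they are real.

\end{document}
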